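\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Closed normal subgroups and the affine quadric]{Closed normal subgroups of the automorphism group of the affine quadric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
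Let $Q$ be the smooth affine quadric surface $xy=z^2-1$ over an algebraically closed field of characteristic zero. The Lie algebra of the ind-group $\Aut^\circ(Q)$ is simple. We prove that nevertheless this group has a strictly decreasing sequence of closed connected normal subgroups with trivial intersection. Hence Shafarevich's criterion of simplicity for ind-groups is false.

The proof compares $Q$ with the quadratic cone. More generally, we show that the natural isomorphisms between groups of automorphisms of surfaces $xy=p(z)$ of equal degree are homeomorphisms, and that they preserve families over normal varieties.

As an application we obtain families of pairwise non-isomorphic smooth affine surfaces whose infinite-dimensional automorphism groups are isomorphic as groups with the Zariski topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an affine variety over an algebraically closed field $k$ of characteristic zero. The group $\Aut(X)$ is an ind-group, so it has a Zariski topology, a neutral component $\Aut^\circ(X)$ and a Lie algebra.

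\begin{definition}
A non-trivial ind-group is \emph{simple} if it has no closed normal subgroups other than itself and the trivial one.
\end{definition}

Ind-groups were introduced by Shafarevich \cite{sh1,sh2}. He stated that a closed subgroup of a connected ind-group which has the same Lie algebra is the whole group \cite[Theorem 1]{sh2}. This leads to the following criterion: \emph{a connected ind-group with a simple Lie algebra has no proper closed normal subgroup of positive dimension.} In this way he argued that the group $\SAut(\A^n)$ of polynomial automorphisms with jacobian one is simple. However, the statement about subgroups turned out to be incorrect.

\begin{theorem}[Furter--Kraft, Theorem 17.3.1 \cite{fk}]\label{fk}
Let $G$ be the connected ind-group of automorphisms of $\A^3$ which fix the last coordinate. Its tame elements form a proper closed subgroup with the same Lie algebra as $G$.
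\end{theorem}

The Lie algebra in Theorem \ref{fk} is not simple, so this example does not decide whether the criterion itself is true. Neither does Danilov's theorem \cite{dan} that $\SAut(\A^2)$ is not simple as an abstract group. In fact Blanc \cite{bl2} (see also \cite{bl1}) proved that $\SAut(\A^2)$ is a simple ind-group, as the criterion predicts. As far as we know, the general case has remained open.

Our main goal is to disprove the criterion. It fails already for the automorphism group of a quadric (see Theorem \ref{main}):
\smallskip
\newline
\emph{Let $Q=\{xy=z^2-1\}\subset\A^3$ and $G=\Aut^\circ(Q)$. The Lie algebra of $G$ is simple, but $G$ has closed connected normal subgroups $G\supsetneq N_1\supsetneq N_2\supsetneq\dots$ with trivial intersection. All of them have the same Lie algebra as $G$.}
\smallskip

The subgroups $N_n$ come from another surface, the cone $xy=z^2$, where one can take automorphisms tangent to the identity at the vertex. The automorphism groups of the Danielewski surfaces $D_p=\{xy=p(z)\}$ are known by generators and relations \cite{dg,ml,lamy}, and these hardly depend on $p$. The resulting abstract isomorphisms were studied by Regeta \cite{reg} for the quadric and the cone, and by Leuenberger and Regeta \cite{lr} in higher degree. They showed that these are not isomorphisms of ind-groups. So it is not clear that a closed subgroup on one surface corresponds to a closed subgroup on the other. Our second goal is to prove that it does (Theorem \ref{comparison}).

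In the last section we apply this comparison to surfaces of higher degree. By \cite{lr}, a general surface $D_p$ is determined among such surfaces by the ind-group $\Aut(D_p)$. We show that the group structure and the topology are not sufficient (Theorem \ref{application}):
\smallskip
\newline
\emph{If $p,q$ are general polynomials of the same degree $d\geq3$, then there is an isomorphism of groups $\Aut(D_p)\to\Aut(D_q)$ which is a homeomorphism.}

\section{Preliminaries}\label{prel}

We use the following facts about ind-groups, all of which can be found in \cite{fk}. A map from a variety $T$ to $\Aut(X)$ is a morphism if and only if the corresponding map $T\times X\to X$ is a morphism. A subset of $\Aut(X)$ is closed if its intersection with every closed algebraic subset is closed. The Lie algebra of $\Aut(X)$ embeds, up to the sign of the bracket, in the Lie algebra of vector fields on $X$. The Lie algebra of a closed normal subgroup is stable under the adjoint representation, hence it is an ideal. Finally, a homomorphism of ind-groups from a connected ind-group to a linear algebraic group has closed image, and it is trivial if its differential is zero.

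We call a polynomial $p\in k[z]$ of degree $d\geq2$ \emph{normalized} if it is monic and its coefficient of $z^{d-1}$ is zero. Every surface $D_p$ with $\deg p\geq 2$ can be given by such a polynomial. We identify its coordinate ring with
$$A_p=k[x,z,p(z)/x]\subset k(x,z).$$
Thus automorphisms of all these surfaces become birational maps of one and the same $(x,z)$-plane. The ring $A_p$ has the basis
\begin{equation}\label{basis}
x^iz^j\quad (i,j\geq0),\qquad x^{-i}p(z)^iz^j\quad (i\geq1,\ j\geq0).
\end{equation}
In particular $A_p\cap k(x)=k[x]$, and for $r\in k[z]$ we have $r/x\in A_p$ only if $p$ divides $r$.

The form $\omega=dx\wedge dz/x$ corresponds to the Poisson bracket
\begin{equation}\label{bracket}
\{a,b\}=(\partial_za)(x\partial_xb)-(x\partial_xa)(\partial_zb).
\end{equation}
A birational map $g$ with components $X=g^*x$, $Z=g^*z$ satisfies $g^*\omega=\pm\omega$ if and only if $\{Z,X\}=\pm X$.

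\begin{definition}
We denote by $G_p$ the closed subgroup of all $g\in\Aut(D_p)$ with $g^*\omega=\pm\omega$. It contains the involution $s_p(x,z)=(p(z)/x,z)$ and the group $E_p$ of maps
$$(x,z)\mapsto(\lambda x,\ az+f(x)),$$
where $\lambda\in k^*$, $f\in xk[x]$, and $a=\pm1$ satisfies $p(az)=a^dp(z)$.
\end{definition}

For an algebraically closed field $K\supset k$ we write $G_p(K)$ and $E_p(K)$ for the same groups formed over $K$.

\begin{theorem}[Makar-Limanov \cite{ml}]\label{ml}
Let $p$ be normalized of degree $d$. Then $\Aut(D_p)$ is generated by $E_p$, by $s_p$, and by the maps $r_\mu(x,z)=(x,\mu z)$, where $\mu\in k^*$ satisfies $p(\mu z)=\mu^dp(z)$.
\end{theorem}

The maps $r_\mu$ normalize the group generated by $E_p$ and $s_p$, and $r_\mu^*\omega=\mu\omega$. Moreover $r_{-1}\in E_p$ whenever it occurs. Hence $G_p$ is generated by $E_p$ and $s_p$, and the same is true over $K$.

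\begin{definition}
Two normalized polynomials $p,q$ of the same degree $d$ are \emph{compatible} if they are coprime and the identity $r(-z)=(-1)^dr(z)$ holds either for both $r=p$ and $r=q$, or for neither. In this case $E_p=E_q$, and we denote this group by $E$.
\end{definition}

For example, $z^2-1$ and $z^2$ are compatible.

\begin{lemma}\label{intersection}
If $p$ and $q$ are compatible, then $G_p\cap G_q=E$ in the group of birational maps of the plane.
\end{lemma}

\begin{proof}
Let $g\in G_p\cap G_q$. Since $p$ and $q$ are coprime, the rings $A_p$ and $A_q$ together generate $k[x^{\pm1},z]$. So $g^*$ is an automorphism of this ring, and $g^*x=\lambda x^{\pm1}$. As $x^{-1}\notin A_p$, we have $g^*x=\lambda x$. The equality $\{g^*z,x\}=\pm x$ now gives $g^*z=az+f$, where $a=\pm1$ and $f\in A_p\cap k(x)=k[x]$.

Next, $p(az+f)/x\in A_p$, hence $p(az+f(0))/x\in A_p$. Therefore $p(az+f(0))=a^dp(z)$. Comparing the coefficients of $z^{d-1}$ we get $f(0)=0$, and so $g\in E$.
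\end{proof}

\section{The comparison theorem}\label{comp}

Throughout this section $p$ and $q$ are compatible polynomials of degree $d$, and $K\supset k$ is an algebraically closed field. A \emph{word} is an expression $w=\ell_m\cdots\ell_1$ in which each letter is either an element of $E(K)$ or the symbol $s$. Substituting $s_p$ or $s_q$ for $s$ and composing, we get maps $w_p\in G_p(K)$ and $w_q\in G_q(K)$.

We want to compare the limits of $w_p$ and $w_q$ when the coefficients of $w$ go to infinity. The point is that $q(z)/p(z)=1+O(z^{-2})$. Hence for large $z$ the involutions $s_p$ and $s_q$ differ by a hamiltonian flow which is too small to affect leading terms. We first make this precise.

Let $|\cdot|$ be a non-archimedean absolute value on $K(x,z)$ which is trivial on $k$ and satisfies
\begin{equation}\label{norm}
|\{a,b\}|\leq|a|\,|b|\qquad\text{for all }a,b.
\end{equation}
Let $L$ be the completion of $K(x,z)$. The bracket extends to $L$ by continuity, and (\ref{norm}) still holds. We call a $K$-automorphism $\sigma$ of the field $L$ \emph{small} if $|\sigma(a)-a|<|a|$ for every $a\neq0$. Small automorphisms are isometries, and they form a group.

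\begin{lemma}\label{small}
Let $w=\ell_m\cdots\ell_1$ be a word, and let $(X_j,Z_j)$ be the components of $(\ell_j\cdots\ell_1)_p$, with $(X_0,Z_0)=(x,z)$. Assume that $|Z_{j-1}|>1$ whenever $\ell_j=s$. Then there is a small automorphism $\sigma$ such that
$$w_q^*x=\sigma(w_p^*x),\qquad w_q^*z=\sigma(w_p^*z).$$
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $X=X_{m-1}$ and $Z=Z_{m-1}$. By induction the components of $(\ell_{m-1}\cdots\ell_1)_q$ are $(\sigma X,\sigma Z)$ for some small $\sigma$. If $\ell_m\in E(K)$, then the same $\sigma$ works for $w$, because it commutes with polynomial expressions over $K$.

Let $\ell_m=s$, so that $|Z|>1$. Put $Y=p(Z)/X$. Since $\{Z,X\}=\pm X$, we have $\{Z,Y\}=\varepsilon Y$ with $\varepsilon=\pm1$. Both polynomials are normalized, hence $\deg(q-p)\leq d-2$ and $|q(Z)/p(Z)-1|\leq|Z|^{-2}$. Non-zero integers have absolute value one, so the series
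$$u=\log\big(q(Z)/p(Z)\big)$$
converges in $L$ and $|u|\leq|Z|^{-2}$. By continuity $\{Z,u\}=0$. Consider the $K$-derivation $\delta=\varepsilon u\{Z,\cdot\}$ of $L$. It satisfies
$$\delta Z=\delta u=0,\qquad\delta Y=uY,\qquad|\delta a|\leq|Z|^{-1}|a|\quad\text{for }a\in L,$$
the last by (\ref{norm}). Therefore $\tau=\exp\delta$ converges to a small automorphism, and
$$\tau Z=Z,\qquad\tau Y=e^uY=q(Z)/X.$$
The components of $w_p$ are $(Y,Z)$, and those of $w_q$ are
$$\big(q(\sigma Z)/\sigma X,\ \sigma Z\big)=(\sigma\tau Y,\ \sigma\tau Z).$$
Thus $\sigma\tau$ is the required automorphism.
\end{proof}

We apply Lemma \ref{small} to two different absolute values. The first one gives the abstract isomorphism. As explained in the Introduction, isomorphisms of this kind are known, but we include the short proof.

\begin{proposition}\label{abstractiso}
The formula $\theta(w_p)=w_q$ defines an isomorphism of groups $\theta:G_p(K)\to G_q(K)$. It is the identity on $E(K)$, it preserves the sign in $g^*\omega=\pm\omega$, and it commutes with extensions of $K$.
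\end{proposition}

\begin{proof}
By Theorem \ref{ml} and by symmetry, it is enough to show that $w_p=\id$ implies $w_q=\id$. The remaining assertions can then be checked on letters.

Give $x$ and $z$ the degrees $d$ and $2$, and put $|a|=2^{\deg a}$. The operators $x\partial_x$ and $\partial_z$ do not raise degrees, so (\ref{norm}) follows from (\ref{bracket}). The elements (\ref{basis}) have degrees $di+2j$, and their leading forms are distinct monomials. Hence every non-constant element of $A_p\otimes K$, or of $A_q\otimes K$, has degree at least $2$. In particular Lemma \ref{small} applies to every word.

Suppose that $w_p=\id$, and let $X,Z\in A_q\otimes K$ be the components of $w_q$. By Lemma \ref{small}, their leading forms are $x$ and $z$. So $Z=z+\beta$ with $\beta\in K$. Then $x\partial_xX=\{Z,X\}=\pm X$, hence $X=x^{\pm1}r(z)$ for a polynomial $r$. Looking at the leading form we see that $X=x$. Finally $q(z+\beta)/x\in A_q\otimes K$, so $q(z+\beta)=q(z)$ and $\beta=0$.
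\end{proof}

Now let $K$ be an algebraic closure of $k((t))$ with the $t$-adic absolute value, and let $\OO\subset K$ be the valuation ring. Its residue field is $k$. We equip $K(x,z)$ with the Gauss norm, which is given on polynomials by
$$\Big|\sum c_{ij}x^iz^j\Big|=\max|c_{ij}|.$$
Again $x\partial_x$ and $\partial_z$ do not increase the norm, so (\ref{norm}) holds. An element $a$ with $|a|\leq1$ has a reduction $\overline a\in k(x,z)$, and reduction commutes with the bracket. The elements (\ref{basis}) lie in $k(x,z)$ and are linearly independent over $k$. Hence the unit ball of $A_p\otimes K$ is $A_p\otimes\OO$.

We say that $g\in G_p(K)$ is \emph{integral} if $g^*$ preserves the Gauss norm, or equivalently, if it is an automorphism of $A_p\otimes\OO$. Integral elements form a group, and reduction $g\mapsto\overline g$ is a homomorphism from this group to $G_p$.

\begin{lemma}\label{integral}
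If $g\in G_p(K)$ satisfies $|g^*x|=1$ and $|g^*z|\leq1$, then $g$ is integral.
\end{lemma}

\begin{proof}
Let $X,Z$ be the components of $g$. We have $\{\overline Z,\overline X\}=\pm\overline X\neq0$, so $\overline X$ and $\overline Z$ are algebraically independent over $k$. Thus for every polynomial $F\in K[x,z]$ of norm one, the reduction $\overline F(\overline X,\overline Z)$ of $g^*F$ is non-zero. It follows that $g^*$ preserves the norms of polynomials, and hence of rational functions.
\end{proof}

The reduction of an integral element cannot in general be computed letter by letter.

\begin{example}
{\rm Let $p=z^2-1$, $e_1=(x,z+x/t)$ and $e_2=(x,z+t^4x^2)$. Put $W=x+2tz+t^2y$, where $y=p(z)/x$. The map $e_1^{-1}s_pe_2s_pe_1$ has the components
$$x+2t(x+tz)W+t^2W^3,\qquad z+W^2-2(x+tz)W-tW^3.$$
So it is integral, although $e_1$ is not. Its reduction is $(x,z-x^2)$, although that of $e_2$ is the identity.}
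\end{example}

\begin{proposition}\label{limit}
If $g\in G_p(K)$ is integral, then $\theta(g)$ is integral and $\overline{\theta(g)}=\theta(\overline g)$.
\end{proposition}

\begin{proof}
The set of integral elements for which the assertion holds is closed under products and contains $s_p$. Write $g=w_p$ with $w=\ell_m\cdots\ell_1$, and let $(X_j,Z_j)$ be as in Lemma \ref{small}. We use induction on the number of letters $s$ in $w$. There are two cases.

(1) Suppose that $\ell_j=s$ and $|Z_{j-1}|\leq1$ for some $j$. Choose $\lambda\in K^*$ with $|\lambda X_{j-1}|=1$, and let $h(x,z)=(\lambda x,z)$. Since $s_p=hs_ph$, we have
$$g=g''s_p\,g',\qquad g'=(h\ell_{j-1}\cdots\ell_1)_p,\qquad g''=(\ell_m\cdots\ell_{j+1}h)_p.$$
The components of $g'$ are $(\lambda X_{j-1},Z_{j-1})$, so $g'$ is integral by Lemma \ref{integral}. Since $g$ and $s_p$ are integral, so is $g''$. Both $g'$ and $g''$ are given by words with fewer letters $s$. The assertion holds for them by induction, and hence it holds for $g$.

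(2) Suppose that there is no such $j$. This includes words without the letter $s$. By Lemma \ref{small} we have
$$|\theta(g)^*x-g^*x|<|g^*x|=1,\qquad|\theta(g)^*z-g^*z|<|g^*z|=1.$$
Hence $\theta(g)$ is integral by Lemma \ref{integral}. Moreover, $\overline{\theta(g)}\in G_q$ and $\overline g\in G_p$ are the same birational map of the plane. By Lemma \ref{intersection} this map lies in $E$, where $\theta$ is the identity. Consequently $\overline{\theta(g)}=\overline g=\theta(\overline g)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{comparison}
Let $p$ and $q$ be compatible. Then $\theta:G_p\to G_q$ is a homeomorphism. Moreover, if $T$ is a normal variety, then a map $\gamma:T\to G_p$ is a morphism if and only if $\theta\circ\gamma$ is a morphism.
\end{theorem}

\begin{proof}
We start with the second assertion. By symmetry it is enough to prove one implication, and we can assume that $T$ is affine and irreducible. Let $\gamma$ be a morphism. By the \emph{coordinates} of $g\in G_q$ we mean the coefficients of $g^*x$, $g^*z$ and $g^*(q(z)/x)$ in the basis (\ref{basis}) of $A_q$. We have to show that the coordinates of $\theta\circ\gamma$ are regular functions, almost all zero.

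The generic member $g$ of the family $\gamma$ is an element of $G_p(\overline{k(T)})$, so it is given by a word $w$. There are a dense open set $U\subset T$ and a finite \'etale cover $\pi:U'\to U$, with $U'$ irreducible, on which all coefficients of the letters of $w$ are regular and all their factors $\lambda$ are invertible. For $v\in U'$ we have $\gamma(\pi(v))=w(v)_p$, and hence $\theta(\gamma(\pi(v)))=w(v)_q$. So the coordinates of $\theta\circ\gamma\circ\pi$ are regular on $U'$, and almost all of them are zero. They are constant on the fibers of $\pi$. Taking traces, we see that the coordinates of $\theta\circ\gamma$ on $U$ are regular functions $\phi_i$. As elements of $k(T)$, the $\phi_i$ are the coordinates of $\theta(g)$.

Assume first that $T$ is a smooth curve, and let $c\in T$. A local parameter at $c$ gives an embedding $k(T)\subset k((t))$, which we extend to the algebraic closures. Then $g$ is integral and $\overline g=\gamma(c)$. By Proposition \ref{limit} the functions $\phi_i$ are regular at $c$, and their values are the coordinates of $\theta(\gamma(c))$. This proves the assertion for curves.

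In general, every point $c\in T$ lies in the image of a morphism $\nu$ from a smooth irreducible curve to $T$ whose image meets $U$. By the case of curves, $\phi_i\circ\nu$ extends to a regular function, namely to the corresponding coordinate of $\theta\circ\gamma\circ\nu$. If $\phi_i$ had a pole along a divisor, we would get a contradiction by taking for $c$ a general point of this divisor. Since $T$ is normal, $\phi_i$ is therefore regular. The same curves now show that $\phi_i(c)$ is the corresponding coordinate of $\theta(\gamma(c))$ for every $c\in T$. Thus $\theta\circ\gamma$ is a morphism.

Finally, let $F\subset G_q$ be closed. Let $V\subset G_p$ be an irreducible closed algebraic subset, with normalization $\eta:T\to V$. The map $\theta\circ\eta$ is a morphism, and $\eta$ is finite and surjective. Hence the set $\theta^{-1}(F)\cap V=\eta((\theta\circ\eta)^{-1}(F))$ is closed. So $\theta$ is continuous, and by symmetry so is $\theta^{-1}$.
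\end{proof}

\section{The quadric case}\label{quadric}

In this section $p=z^2-1$ and $q=z^2$. Thus $Q=D_p$ is the smooth quadric and $D_q$ is the cone. The group $\SO_3$ of the form $z^2-xy$ acts on both surfaces and preserves $\omega$. Put
$$G=\{g\in G_p:g^*\omega=\omega\},\qquad H=\{h\in G_q:h^*\omega=\omega\}.$$
By Proposition \ref{abstractiso} and Theorem \ref{comparison}, $\theta:G\to H$ is an isomorphism of groups and a homeomorphism.

\begin{lemma}\label{neutral}
We have $G=\Aut^\circ(Q)$, and this group is generated by $\Ga$-subgroups.
\end{lemma}

\begin{proof}
By Theorem \ref{ml}, $\Aut(Q)=G_p$ is generated by the orthogonal group $\SO_3\times\{\pm\id\}$ and the group $U$ of maps $(x,z+f(x))$ with $f\in xk[x]$. The map $-\id$ normalizes $U$ and changes the sign of $\omega$. Hence $G$ is generated by $\SO_3$ and $U$. So it is generated by $\Ga$-subgroups, and it is connected. It is also closed and of index two in $\Aut(Q)$.
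\end{proof}

The simplicity of the Lie algebra below is known (compare \cite{lr}). We give a proof for completeness.

\begin{proposition}\label{lie}
The Lie algebra of $G$ is isomorphic to $A_p/k$ with the bracket (\ref{bracket}), and it is simple.
\end{proposition}

\begin{proof}
We have $\{z,x\}=x$, $\{z,y\}=-y$ and $\{x,y\}=-2z$. So $x,y,z$ span a copy of $\mathfrak{sl}_2$, which acts locally finitely on $A_p$. The kernel of $\{x,\cdot\}=-x\partial_z$ is $k[x]$. Hence, up to scalars, the highest weight vectors are the powers $x^j$. Consequently every $\mathfrak{sl}_2$-submodule of $A_p$ is generated by the powers of $x$ which it contains.

The form $\omega$ is symplectic on $Q$, and $H^1_{dR}(Q)=0$ because $Q$ is an $\A^1$-bundle over $\mathbb P^1$. Therefore $a\mapsto\{a,\cdot\}$ identifies $A_p/k$ with the Lie algebra of all vector fields preserving $\omega$, and $\Lie G$ is a subalgebra of it. This subalgebra contains $\Lie\SO_3=\mathfrak{sl}_2$. It also contains every $x^j$, $j\geq1$, because $\{x^j,\cdot\}=-jx^j\partial_z$ generates a $\Ga$-subgroup of $G$. Thus $\Lie G=A_p/k$.

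Let $I\subset A_p$ be the preimage of a non-zero ideal of $A_p/k$. It is an $\mathfrak{sl}_2$-submodule, so $x^j\in I$ for some $j\geq1$. Using $xy=z^2-1$ we compute
\begin{align*}
\{xz,x^j\}&=jx^{j+1},\\
\{x^j,yz\}&=-jx^{j-1}(3z^2-1),\\
\{y,\{y,x^{j+1}\}\}&=2(j+1)x^{j-1}\big((2j+1)z^2-1\big).
\end{align*}
The first formula gives $x^{j+1}\in I$. If $j\geq2$, the other two then give $x^{j-1}\in I$. So $I$ contains all powers of $x$, and $I=A_p$.
\end{proof}

\begin{theorem}\label{main}
The connected ind-group $G=\Aut^\circ(Q)$ has a simple Lie algebra, and it has closed connected normal subgroups $G\supsetneq N_1\supsetneq N_2\supsetneq\dots$ such that:
\begin{enumerate}
\item $\bigcap_nN_n=\{\id\}$,
\item $\Lie N_n=\Lie G$ for every $n$,
\item every $G/N_n$ is isomorphic, as a group, to a connected linear algebraic group, and $G/N_1\cong\SO_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
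Every automorphism of the cone fixes its singular point, so it preserves the ideal $\mm=(x,y,z)\subset A_q$. We get homomorphisms of ind-groups
$$\rho_n:H\to\GL(A_q/\mm^{n+1}).$$
Let $H_n=\ker\rho_n$ and $N_n=\theta^{-1}(H_n)$. By Theorem \ref{comparison} the $N_n$ are closed normal subgroups of $G$. Since $\bigcap_n\mm^n=0$, we have (1).

For $n\geq1$ and $c\in k^*$ consider the element $e_{n,c}=(x,z+cx^n)$ of $E$. It acts on the cone by
$$(x,y,z)\mapsto(x,\ y+2cx^{n-1}z+c^2x^{2n-1},\ z+cx^n).$$
So it lies in $H_{n-1}\setminus H_n$, where $H_0=H$. Since $\theta$ is the identity on $E$, we get $e_{n,c}\in N_{n-1}\setminus N_n$, and all the inclusions are strict. We also see that $N_n$ contains the $\Ga$-subgroup $c\mapsto e_{n+1,c}$. Hence $\Lie N_n$ is a non-zero ideal of $\Lie G$, and (2) follows from Proposition \ref{lie}.

For $h\in H$ and $\mu\in k^*$ put $h_\mu(v)=\mu^{-1}h(\mu v)$, where $v\in D_q\subset\A^3$. The homothety with ratio $\mu$ multiplies $\omega$ by $\mu$, so $h_\mu\in H$. Since $h$ and $h^{-1}$ fix the origin, $\mu\mapsto h_\mu$ extends to a morphism $\A^1\to H$, and $h_0$ is the linear part of $h$. If $h\in H_n$ and $n\geq1$, then this curve lies in $H_n$ and joins $h$ to the identity. Thus $H_n$ is connected, and by Theorem \ref{comparison} so is $N_n$.

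For the same reason $H=\theta(G)$ is connected. Therefore $G/N_n\cong\rho_n(H)$, and the latter is a closed connected subgroup of $\GL(A_q/\mm^{n+1})$. For $n=1$ it is isomorphic to the group of linear elements of $H$. A linear automorphism of the cone is a product of a homothety and an element of $\SO_3$, and it preserves $\omega$ only if the homothety is trivial. This proves (3).
\end{proof}

The criterion cannot be saved by passing to a smaller normal subgroup.

\begin{corollary}
No closed normal subgroup of $\Aut^\circ(Q)$ is simple.
\end{corollary}

\begin{proof}
Let $N\neq\{\id\}$ be closed and normal in $G$, and choose $n$ with $N\not\subset N_n$. It is enough to show that $N\cap N_n\neq\{\id\}$. Otherwise $N$ and $N_n$ commute. Then every $g\in N$ acts trivially on $\Lie N_n=A_p/k$, that is, $g^*a-a\in k$ for all $a\in A_p$. Applying this to a non-constant $a$ and to $a^2$ we get $g^*a=a$. Hence $g=\id$, a contradiction.
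\end{proof}

The normality of $T$ in Theorem \ref{comparison} cannot be dropped, and this has a consequence for the singularities of $G$.

\begin{corollary}
The homeomorphism $\theta:G\to H$ is not a morphism. In particular the ind-variety $\Aut^\circ(Q)$ has no admissible filtration by normal varieties.
\end{corollary}

\begin{proof}
If $\theta$ were a morphism, then $\rho_1\circ\theta$ would be a non-trivial homomorphism of ind-groups from $G$ to a linear algebraic group. Its differential would vanish on $\Lie N_1=\Lie G$, which is impossible since $G$ is connected. On the other hand, by Theorem \ref{comparison} the restriction of $\theta$ to every normal subvariety of $G$ is a morphism.
\end{proof}

\section{An application of the comparison theorem}\label{appl}

We say that a normalized polynomial $p$ of degree $d$ \emph{has no symmetries} if $p(\mu z)=\mu^dp(z)$ holds only for $\mu=1$. A general normalized polynomial of degree $d\geq3$ has no symmetries and no multiple roots.

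\begin{theorem}\label{application}
Let $p,q$ be normalized polynomials of the same degree $d\geq3$ with no symmetries. Then there is an isomorphism of groups $\Aut(D_p)\to\Aut(D_q)$ which is a homeomorphism. For every normal variety $T$ it induces a bijection between morphisms $T\to\Aut(D_p)$ and morphisms $T\to\Aut(D_q)$.
\end{theorem}

\begin{proof}
By Theorem \ref{ml} we have $\Aut(D_p)=G_p$ and $\Aut(D_q)=G_q$. For a general $c\in k^*$ the polynomial $r=z^d+z+c$ is normalized and coprime to $pq$. None of the polynomials $p,q,r$ is even or odd, so $r$ is compatible with both $p$ and $q$. Now we compose the isomorphisms $G_p\to G_r$ and $G_r\to G_q$ of Theorem \ref{comparison}.
\end{proof}

For normalized $p,q$ of degree $d$, the surfaces $D_p$ and $D_q$ are isomorphic if and only if $q(z)=\mu^{-d}p(\mu z)$ for some $\mu\in k^*$ (see \cite{dai}). Hence we get:

\begin{corollary}
For every $d\geq3$ the general smooth surfaces $D_p$ of degree $d$ depend on $d-2$ moduli, while their automorphism groups are all isomorphic as groups with the Zariski topology.
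\end{corollary}

\end{document}
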